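\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Gaussian polymer chains in a general confining potential:\\ The distribution of the gyration radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the probability distribution function of the gyration radius for a Gaussian chain of $N$ monomers in a general confining potential in $d$ dimensions. The result includes the prefactor and has the relative error $O(1/N)$. We prove that the free energy is analytic and strictly convex for every convex potential, whereas a double well causes a conformational transition. In subquadratic potentials, the probability of swelling is a stretched exponential with an explicit constant. For the harmonic potential, we solve the case of a large expansion at any field strength and obtain a Flory-type free energy with a uniformly bounded error.
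\end{abstract}

\section{Introduction}

Many theories of polymer conformations start from the Gaussian chain and add the interactions to its free energy \cite{Flory,GK}. When the order parameter is the gyration radius $R_g$, the reference free energy is $-k_{\rm B}T\ln P(R_g^2)$, where $P(R_g^2)$ is the probability distribution function (PDF) of $R_g^2$. Any error in this function is inherited by the theory built on it.

For a free chain, Fixman \cite{Fix} found the characteristic function of $R_g^2$, and Fujita and Norisuye \cite{FN} inverted it. A path integral derivation was given in \cite{BK}. Paradezhenko, Gascoigne and Brilliantov \cite{PGB} extended it to a tethered chain in a harmonic potential. They obtained the exact characteristic function and saddle-point approximations of the PDF for a small expansion and, in a weak field only, for a large expansion. Related small ball probabilities for Ornstein--Uhlenbeck processes with the time average subtracted were calculated in \cite{NP}. All these results rely on the action being quadratic.

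Two problems were left open in \cite{PGB}: anharmonic potentials, and a large expansion in a strong field. For the first one, ground state dominance \cite{LGK} and the Donsker--Varadhan theory \cite{DV} indicate the exponential order of the answer, but do not give the density itself. Sharper results are known for functionals that are additive along the path \cite{BR,ALW}. The closest to ours is that of Schmidt \cite{Sch}, who proved a local limit theorem for the integral of a confining potential along a Brownian path by perturbing Feynman--Kac semigroups. The gyration radius is not additive, because it is measured from the fluctuating centre of mass. Non-additive functionals were treated in \cite{BDT}, but for exponential moments of uniformly ergodic processes, and under a nondegeneracy hypothesis.

In this work, we address both problems. The main result is the long-chain PDF in a general confining potential, Eqs.~\eqref{general} and \eqref{main}. For superquadratic potentials, it covers all values of $R_g$. We follow the usual route of exponential tilting and Fourier inversion \cite{CS,Sch}, applied here jointly to the centre of mass and the second moment. The centre of mass contributes a determinant to the prefactor. We prove that this determinant never vanishes in a convex potential, so that no nondegeneracy hypothesis is needed there, and that in a double well the centre of mass undergoes a transition. We also find the swelling probability \eqref{soft} in subquadratic potentials. For the harmonic potential, Eqs.~\eqref{small}--\eqref{flory} hold uniformly in the field strength.

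The plan is the following. Sec.~\ref{s2} expresses the PDF through a joint characteristic function, which is calculated in Sec.~\ref{s3} and inverted in Sec.~\ref{s4}. Subquadratic potentials are considered in Sec.~\ref{s5}. In Sec.~\ref{s6}, we treat the harmonic potential and compare the outcome with the general theory. We conclude in Sec.~\ref{s7}.

\section{The distribution function of the gyration radius in a confining potential}
\label{s2}

Consider a continuous Gaussian chain of $N$ segments with the Kuhn length $b$ in a potential $V$. As in \cite{PGB}, one end is fixed at the origin and the other is free. Put
\[
L=\frac{Nb^2}{d},\qquad U(x)=\frac{d\,V(x)}{b^2k_{\rm B}T},\qquad x\in\mathbb R^d .
\]
The free chain is then a standard Brownian path $r(\tau)$, $0\le\tau\le L$. Denoting the path integral over it by $\mathsf E$, we have the partition function $Z=\mathsf E\exp[-\int_0^LU(r)\,d\tau]$. We assume only that $U$ is continuous and
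\begin{equation}\label{conf}
U(x)\ge c|x|^p-C\qquad\text{for some }0<p\le2 .
\end{equation}
Arbitrarily fast growth is allowed. Here and below, $c$, $C$ and $\gamma$ are positive constants that do not depend on $L$ and may change from line to line. We characterize the growth by
\[
\kappa=\liminf_{|x|\to\infty}U(x)/x^2\in[0,\infty].
\]
In Secs.~\ref{s3}--\ref{s5}, the potential is fixed and $L\to\infty$.

Let $f(x)=(x,x^2)\in\mathbb R^{d+1}$ and $u=(m,q)=L^{-1}\int_0^Lf(r)\,d\tau$. Then $m$ is the centre of mass and $R_g^2=q-m^2$. For $\theta=(h,\mu)$ in the domain $\Theta=\mathbb R^d\times(-\kappa,\infty)$, we introduce
\[
W_\theta=U+\theta\cdot f,\qquad Z(\theta)=\mathsf E\exp\Big[-\int_0^LW_\theta(r)\,d\tau\Big].
\]
On compact subsets of $\Theta$, we have $W_\theta\ge cx^2-C$. Up to normalization, $Z(\theta+ik)$ is the characteristic function of $-Lu$ in the potential $W_\theta$. We shall see that it is integrable over $k\in\mathbb R^{d+1}$ for large $L$. Hence the partition function at fixed $u$ is the continuous function
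\begin{equation}\label{fourier}
\rho(u)=\Big(\frac L{2\pi}\Big)^{d+1}\int dk\,e^{L(\theta+ik)\cdot u}Z(\theta+ik),
\end{equation}
which does not depend on the choice of $\theta$. The PDF at $R_g^2=s$ is
\begin{equation}\label{Pdef}
P(s)=\frac1Z\int dm\,\rho(m,s+m^2).
\end{equation}

\section{Calculation of the joint characteristic function}
\label{s3}

Throughout this section, $\theta$ lies in a compact subset of $\Theta$, and the estimates are uniform on that subset. Let $p_t$ be the heat kernel and $\mathsf E_{xy}$ the average over Brownian bridges of length $t$ from $x$ to $y$. The kernels
\[
G_{\theta+ik}(x,y;t)=p_t(x-y)\,\mathsf E_{xy}\exp\Big[-\int_0^tW_{\theta+ik}(r)\,d\tau\Big]
\]
define a semigroup $G_{\theta+ik}(t)$ on $L^2(\mathbb R^d)$ and satisfy $|G_{\theta+ik}|\le G_\theta$. For $k=0$, the semigroup is $e^{-tH_\theta}$ with $H_\theta=-\frac12\nabla^2+W_\theta$. This operator has a discrete spectrum. Its lowest eigenvalue $E(\theta)$ is simple, and its normalized ground state $\psi$ is continuous and positive (see, e.g., \cite{Simon}). We write $\langle\cdots\rangle$ for the average in the state $\psi$.

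A path starting at $x$ either stays in the region $|r|\ge|x|/2$ or travels the distance $|x|/2$. Therefore, for any potential obeying \eqref{conf},
\begin{equation}\label{kernel}
G(x,y;1)\le C,\qquad \int dy\,G(x,y;1)\le Ce^{-c|x|^p},\qquad \psi(x)\le Ce^{-c|x|^p}.
\end{equation}
The last bound follows from the first two by the Schwarz inequality, since $\psi=e^EG(1)\psi$. Thus $G_\theta(1)$ is a Hilbert--Schmidt operator, and in the representation
\begin{equation}\label{matrix}
Z(\theta)=\big(G_\theta(0,\cdot\,;1),\;G_\theta(L-2)\,[G_\theta(1)1]\big)
\end{equation}
both end vectors are square integrable. These vectors and $G_\theta(1)$ are holomorphic for ${\rm Re}\,\theta\in\Theta$, because they are holomorphic pointwise and locally bounded in norm.

We begin with small $k$. The perturbation theory of an isolated simple eigenvalue \cite{Kato}, applied to $G_\theta(1)$ in \eqref{matrix}, gives
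\begin{equation}\label{near}
Z(\theta+ik)=e^{-LE(\theta+ik)}\big[A(\theta+ik)+O(e^{-\gamma L})\big],\qquad |k|\le\delta,
\end{equation}
for some $\delta>0$. The functions $E$ and $A$ are holomorphic, and for real arguments
\begin{equation}\label{pert}
A=\psi(0)\int\psi\,dx,\qquad \nabla E=\langle f\rangle,\qquad
\Sigma_{ij}\equiv-\partial_i\partial_jE=2\sum_{n\ge1}\frac{(\psi,f_i\psi^{(n)})(\psi^{(n)},f_j\psi)}{E^{(n)}-E}.
\end{equation}
The sum runs over the excited states. The matrix $\Sigma$ is positive definite, since $k\cdot f$ is not constant for $k\ne0$. We mark the quantities at $\theta=0$ by the subscript $0$. The spectral theorem gives $Z=e^{-LE_0}[A_0+O(e^{-\gamma L})]$, also when $\kappa=0$.

Next we show that the other values of $k$ are negligible. Expand the bridge in the Fourier series
\[
r(\tau)=x+(y-x)\frac\tau t+\sum_{n\ge1}\frac{\sqrt{2t}}{\pi n}\,\xi_n\sin\frac{\pi n\tau}t
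\]
with independent standard Gaussian vectors $\xi_n$. For $k=(k_1,k_2)\in\mathbb R^d\times\mathbb R$, the phase $\Xi=\int_0^tk\cdot f(r)\,d\tau$ equals $c_1\cdot\xi_1+c_2\xi_1^2$ plus terms independent of $\xi_1$, where
\[
c_1=\frac{(2t)^{3/2}}{\pi^2}\,[k_1+k_2(x+y)],\qquad c_2=\frac{k_2t^2}{\pi^2}.
\]
Integrating over $\xi_1$, we obtain
\begin{equation}\label{phase}
|\mathsf E_{xy}e^{-i\Xi}|\le(1+4c_2^2)^{-d/4}\exp\Big[-\frac{c_1^2}{2(1+4c_2^2)}\Big].
\end{equation}
For $k\ne0$, the coefficients $c_1$ and $c_2$ do not both vanish, so the distribution of $\Xi$ has no atoms. Hence $|G_{\theta+ik}(x,y;2)|<G_\theta(x,y;2)$ for all $x,y$. A compact operator attains its norm, and so
\begin{equation}\label{strict}
\|G_{\theta+ik}(2)\|<e^{-2E(\theta)},\qquad k\ne0 .
\end{equation}

For large $|k|$, we need a decay rate. Add a constant to $U$ so that $W_\theta\ge cx^2$, and take $t=|k|^{-1/8}$. If $|k_2|\ge|k|^{1/2}$, the first factor in \eqref{phase} is at most $C|k|^{-1/8}$. If $|k_2|<|k|^{1/2}$ and $|x+y|\le|k|^{1/2}/4$, then $c_1^2\ge c|k|^{13/8}$ and $c_2^2\le|k|^{1/2}$, so the second factor is at most $e^{-c|k|}$. In the remaining case, $|x-y|+2|y|>|k|^{1/2}/4$. Thus, in all cases,
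\begin{equation}\label{phase2}
|\mathsf E_{xy}e^{-i\Xi}|\le C|k|^{-1/8}\,(1+|x-y|+|y|).
\end{equation}
Let $\|\phi\|=1$ and $\eta=e^{-H_\theta}|\phi|$. The norms of $\eta$ and $H_\theta\eta$ are at most one, and hence those of $\nabla\eta$ and $|x|\eta$ are bounded. Since the Boltzmann factor lies between $0$ and $1$,
\[
|G_{\theta+ik}(x,y;t)|\le[p_t(x-y)-G_\theta(x,y;t)]+p_t(x-y)\,|\mathsf E_{xy}e^{-i\Xi}| .
\]
We apply this kernel to $\eta$, which dominates $|G_{\theta+ik}(1)\phi|$. The first term gives a function with the norm at most
\[
\|p_t*\eta-\eta\|+\|\eta-e^{-tH_\theta}\eta\|\le\sqrt t\,\|\nabla\eta\|+t\|H_\theta\eta\|\le C\sqrt t .
\]
By \eqref{phase2}, the second term gives at most $C|k|^{-1/8}$. As $\|G_{\theta+ik}(1-t)\|\le1$, we find
\begin{equation}\label{power}
\|G_{\theta+ik}(2)\|\le C|k|^{-1/16}.
\end{equation}

By \eqref{strict}, \eqref{power} and continuity, $\|G_{\theta+ik}(2)\|\le e^{-2[E(\theta)+\gamma]}$ for all $|k|\ge\delta$. We divide the length $L-2$ in \eqref{matrix} into pieces of length $2$ and a bounded remainder. Using \eqref{power} for $16(d+2)$ of the pieces and the last inequality for the others, we arrive at
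\begin{equation}\label{far}
|Z(\theta+ik)|\le C\,\frac{e^{-L[E(\theta)+\gamma]}}{(1+|k|)^{d+2}},\qquad |k|\ge\delta .
\end{equation}

\section{Calculation of the distribution function for long chains}
\label{s4}

We now substitute \eqref{near} and \eqref{far} into \eqref{fourier}. For a sufficiently small $\delta$, we have ${\rm Re}\,E(\theta+ik)\ge E(\theta)+ck^2$ at $|k|\le\delta$. Therefore, for every $u$,
\begin{equation}\label{upper}
\rho(u)\le CL^{(d+1)/2}e^{-L[E(\theta)-\theta\cdot u]}.
\end{equation}
At $u=\nabla E(\theta)$, the term linear in $k$ cancels in the exponent. After the substitution $k\to k/\sqrt L$, the correction of order $L^{-1/2}$ is odd in $k$ and integrates to zero. Hence, locally uniformly in $\theta$,
\begin{equation}\label{local}
\rho(u)=\Big(\frac L{2\pi}\Big)^{\frac{d+1}2}\frac{A(\theta)}{\sqrt{\det\Sigma(\theta)}}\,e^{-LJ(u)}\,[1+O(L^{-1})],\qquad u=\nabla E(\theta).
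\end{equation}
Here $J(u)=\sup_{\theta\in\Theta}[E(\theta)-\theta\cdot u]$. This function is lower semicontinuous. Since $\Sigma>0$, it is analytic on the open set $\nabla E(\Theta)$, with the gradient $-\theta$ and the Hessian $\Sigma^{-1}$.

The integral \eqref{Pdef} is thus governed by the minima over $m$ of $\Phi(m,s)=J(m,s+m^2)$. We have to show that they lie in the region where \eqref{local} applies. Let $\mathcal E(a,\mu)$ be the ground state energy of
\begin{equation}\label{Ham}
-\tfrac12\nabla^2+U(x)+\mu(x-a)^2 .
\end{equation}
The choice $\theta=(-2\mu a,\mu)$ in the definition of $J$ gives
\begin{equation}\label{lower}
\Phi(m,s)\ge\mathcal E(a,\mu)-\mu s-\mu(m-a)^2 .
\end{equation}
In particular, $\Phi(m,s)\ge\mathcal E(m,1)-s\to\infty$ as $|m|\to\infty$. Suppose that the ground state of \eqref{Ham} satisfies the saddle-point equations
\begin{equation}\label{saddle}
\langle x\rangle=a,\qquad\langle(x-a)^2\rangle=s .
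\end{equation}
Then $\nabla E(\theta)=(a,s+a^2)$, and \eqref{lower} is an equality at $m=a$.

It is convenient to replace $f$ in the formula for $\Sigma$ by $(x-a,(x-a)^2)$, which does not change $\det\Sigma$. We denote the blocks of the resulting matrix by
\[
\begin{pmatrix}\chi&w\\ w^{\sf T}&v\end{pmatrix}.
\]
The $d\times d$ matrix $\chi$ is the static polarizability of the ground state. By \eqref{pert},
\begin{equation}\label{hess}
\nabla_a\mathcal E=2\mu(a-\langle x\rangle),\qquad \partial(a-\langle x\rangle)/\partial a=1-2\mu\chi .
\end{equation}
Wherever $1-2\mu\chi>0$, the first of Eqs.~\eqref{saddle} locally defines an analytic function $a(\mu)$ with $a'=-(1-2\mu\chi)^{-1}w$. The second one then defines $s(\mu)$, and
\begin{equation}\label{sigma}
-s'(\mu)=\sigma^2\equiv v+2\mu\,w\cdot(1-2\mu\chi)^{-1}w>0 .
\end{equation}
The sign is evident for $\mu\ge0$. For $\mu<0$, it follows from $\sigma^2\ge v-w\cdot\chi^{-1}w>0$. Let $a_0$ and $s_0$ be the values of the averages \eqref{saddle} at $\mu=0$.

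Consider first a compressed chain, $s<s_0$. At fixed $a$, the function $\mathcal E(a,\mu)-\mu s$ is strictly concave in $\mu>0$. It tends to $-\infty$ as $\mu\to\infty$, as a trial function concentrated near $a$ shows. As $\mu\to0$, the ground state tends to $\psi_0$, so by Fatou's lemma the limiting slope is at least $s_0-s>0$. The function therefore has a unique maximum $Q(a)$, attained at some $\mu>0$ and analytic in $a$ and $s$. By \eqref{lower}, $\Phi(m,s)\ge Q(m)$. Since $Q(a)\ge\mathcal E(a,1)-s$, the function $Q$ attains its minimum. At any minimum point, Eqs.~\eqref{saddle} hold by \eqref{hess}, so that $\Phi=Q$ there. Hence $\Phi(\cdot,s)$ and $Q$ have the same global minima, and all of them solve \eqref{saddle}.

Next consider an expanded chain, $s\ge s_0$, with $\kappa>0$. For $-\kappa<\mu<0$, Eq.~\eqref{hess} shows that $\mathcal E$ is uniformly concave in $a$. Thus $a(\mu)$ exists and is unique, and $s(\mu)$ takes each value in $[s_0,s_c)$ exactly once for $\mu\le0$, where
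\[
s_c=\lim_{\mu\downarrow-\kappa}s(\mu).
\]
By \eqref{lower}, $m=a(\mu)$ is the only global minimum of $\Phi(\cdot,s(\mu))$. This is true also for $\mu=0$, because $J(u)=E_0$ forces $u=\nabla E(0)$. For $\kappa=0$, we put $s_c=s_0$.

Note that $s_c=\infty$ if $\kappa=\infty$. Indeed, take a smooth normalized trial function $\phi$ with a compact support and any variance $s_1$. For $\mu<0$,
\[
E_0+\mu s(\mu)\le\mathcal E(a(\mu),\mu)\le(\phi,H_0\phi)+\mu s_1,
\]
and the limit $\mu\to-\infty$ gives $s_c\ge s_1$.

It remains to discard the values of $m$ away from the minima. By Chebyshev's inequality, at least three quarters of the chain lie within the distance $2R_g$ of $m$. So $\int U\,d\tau\ge L(c|m|^p-C)$ for bounded $R_g$. The PDF of the free chain is at most $C/L$, by scaling and the integrability of its characteristic function (Eq.~\eqref{D} with $\lambda=0$). Hence the region $|m|>R$ contributes at most $Ce^{-L(cR^p-C)}$ to $ZP(s)$, which is negligible for large $R$. This holds for almost all $s$, and then for all $s$ by Fatou's lemma.

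Let $\mathcal N$ be a small open neighbourhood of the set of global minima. On the compact set $\{|m|\le R\}\setminus\mathcal N$, we have $\Phi>\min\Phi+\gamma$. Each point of this set has a neighbourhood where $E(\theta)-\theta\cdot u>\min\Phi+\gamma$ for a single $\theta$. Taking a finite cover and using \eqref{upper}, we see that this set gives an exponentially small relative contribution. Thus, \emph{for every continuous potential \eqref{conf} and every $0<s<s_c$,}
\begin{equation}\label{general}
P(s)=\Big(\frac L{2\pi}\Big)^{\frac{d+1}2}\int_{\mathcal N}dm\,\frac{A(\theta)}{A_0\sqrt{\det\Sigma(\theta)}}\,e^{-L[\Phi(m,s)-E_0]}\,[1+O(L^{-1})],
\end{equation}
where $\nabla E(\theta)=(m,s+m^2)$. In particular, $-L^{-1}\ln P(s)$ tends to the free energy $I(s)=\min_m\Phi(m,s)-E_0$.

To evaluate \eqref{general}, we expand $\Phi$ near a minimum. The gradient and Hessian of $J$ give
\[
\Phi(a+\xi,s)=\Phi(a,s)+\tfrac12\,\xi\cdot(\tilde\chi^{-1}-2\mu)\xi+O(|\xi|^3),\qquad\tilde\chi=\chi-ww^{\sf T}/v .
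\]
The minimum is nondegenerate whenever $1-2\mu\chi>0$. The Gaussian integral over $\xi$ then combines with $\det\Sigma=v\det\tilde\chi$ into
\begin{equation}\label{det}
\det\Sigma\,\det(\tilde\chi^{-1}-2\mu)=v\det(1-2\mu\tilde\chi)=\sigma^2\det(1-2\mu\chi).
\end{equation}
A unique nondegenerate minimum persists for nearby $s$. Indeed, $\Phi$ stays strictly convex in a ball around it, and by lower semicontinuity stays larger outside the ball. The above estimates are then locally uniform in $s$.

For $\mu\le0$, the condition $1-2\mu\chi>0$ is trivial. We now prove it for all $a$ and all $\mu=\omega^2/2>0$ when $U$ is convex. We use two results of Brascamp and Lieb \cite{BL}. First, if a potential is the sum of $\omega^2x^2/2$ and a convex function, then its ground state is the product of $e^{-\omega x^2/2}$ and a log-concave function. Second, for such a density $\psi^2$, the variance of any function $g$ is at most $\langle|\nabla g|^2\rangle/(2\omega)$. Since
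\[
(g\psi,(H-E)g\psi)=\tfrac12\langle|\nabla g|^2\rangle,
\]
the spectral gap is at least $\omega$. For $g=n\cdot(x-\langle x\rangle)$ with a unit vector $n$, Eq.~\eqref{pert} gives
\[
n\cdot\chi n\le\frac{2\langle g^2\rangle}\omega\le\frac1{\omega^2}=\frac1{2\mu}.
\]
Equality would make $g\psi$ an eigenfunction with the energy $E+\omega$, that is, $-n\cdot\nabla\psi=\omega g\psi$. Then $\psi$ would be $e^{-\omega g^2/2}$ times a function of the transverse coordinates. By the Schr\"odinger equation, $U$ would be affine along $n$, which contradicts \eqref{conf}. Hence $1-2\mu\chi>0$. By \eqref{hess}, $\mathcal E$ is strictly convex in $a$, so $a(\mu)$ is its unique minimum point. By \eqref{sigma}, the solution of \eqref{saddle} is unique.

We can now state the result. \emph{For every convex confining potential and every $0<s<s_c$, Eqs.~\eqref{saddle} have exactly one solution $(a,\mu)$ with $\mu>-\kappa$, and}
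\begin{equation}\label{main}
P(s)=\frac{\psi(0)\int\psi\,dx}{\psi_0(0)\int\psi_0\,dx}\,
\sqrt{\frac{L}{2\pi\sigma^2\det(1-2\mu\chi)}}\;e^{-LI(s)}\,\big[1+O(N^{-1})\big]
\end{equation}
\emph{locally uniformly in $s$. Here $\psi$ is the ground state of \eqref{Ham}, and the free energy}
\begin{equation}\label{rate}
I(s)=\mathcal E(a,\mu)-\mu s-E_0
\end{equation}
\emph{is analytic and strictly convex, with $I'=-\mu$ and $I''=\sigma^{-2}$. For a non-convex potential with $\kappa>0$, Eqs.~\eqref{main} and \eqref{rate} hold along the branch $a(\mu)$ on an interval $s_*<s<s_c$ with some $s_*<s_0$.}

Convexity cannot be dropped from the first statement. Let $U$ be an even double well, by which we mean $U(0)>\min U$, and let $\kappa>0$. Just below $s_0$, the minimum of $\Phi$ is unique, so it lies at $m=0$ and $I+E_0=Q(0)$. On the other hand, by the variational principle, $Q(a)$ is the least value of $(\phi,H_0\phi)$ among normalized states with $(\phi,(x-a)^2\phi)=s$. Therefore
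\[
Q(a)=\frac{d^2}{8s}+U(a)+o(1),\qquad s\to0 .
\]
The lower bound here follows from the uncertainty relation and the concentration of $\phi^2$ at $a$. The upper bound is given by a Gaussian trial function cut off at a unit distance from $a$. Hence $I+E_0<Q(0)$ for small $s$, while $Q(0)$ is analytic on the whole interval $(0,s_0)$. Consequently, \emph{in every such double well, $I(s)$ is singular at some point of $(0,s_0)$.} A sufficiently compressed chain breaks the symmetry and moves its centre of mass away from the origin.

\section{Calculation of the swelling probability in soft potentials}
\label{s5}

Suppose that $U(x)/|x|^p\to g>0$ as $|x|\to\infty$, with $0<p<2$. Then $s_c=s_0$, and the case $\Delta=s-s_0>0$ needs a different treatment. The cheapest way to swell turns out to be one long stretched tail. The analogous instanton mechanism for time averages of diffusions was found in \cite{NT} and proved in \cite{BBLZ,Fer}. Here the instanton is attached to the free end of the chain. We introduce
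\[
\ell=L^{2/(6-p)},\qquad\Lambda=\ell^{1+p/2}=L\ell^{p-2},\qquad S(y,\beta)=\int_0^y\sqrt{2(g\zeta^p-\beta\zeta^2)}\,d\zeta,
\]
and $\Psi(y)=g\Delta y^{p-2}+S(y,gy^{p-2})$.

We start with the upper bound. Fix $0\le y<y'$ and $0\le\beta<gy'^{\,p-2}$. Let $\mathcal A$ be the event that $R_g^2\ge s$ and $y\ell\le\max|r|\le y'\ell$. Put $\beta_L=\beta\ell^{p-2}$, and define $W=U-\beta_L(x-a_0)^2$ for $|x|\le y'\ell$ and $W=U$ elsewhere. On $\mathcal A$, we have
\begin{equation}\label{tilt}
\int_0^LU\,d\tau\ge\int_0^LW\,d\tau+\Lambda\beta s .
\end{equation}
The potential $W$ obeys \eqref{conf}, and hence \eqref{kernel}, uniformly for large $L$. Its ground state $\phi$ and energy $E_W\le E_0$ satisfy
\[
E_0\le(\phi,H_0\phi)\le E_W+\beta_L(\phi,(x-a_0)^2\phi).
\]
Since $H_0$ has a gap, $\phi\to\psi_0$. The second moments converge by \eqref{kernel}, and so
\begin{equation}\label{EW}
E_W\ge E_0-\beta_L[s_0+o(1)].
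\end{equation}
Let $M_t=\exp[-\int_0^t(W-E_W)\,d\tau]$. The representation \eqref{matrix} shows that $\mathsf EM_t\le C$ for all $t$ and all starting points.

For $y>0$ and a small $\varepsilon>0$, we take the Agmon-type weight $\eta(x)=(1-\varepsilon)S(|x|,\beta_L)$ at $1\le|x|\le y\ell$. We continue it into the unit ball with two uniformly bounded derivatives. Uniformly in $L$,
\[
\big(-\tfrac12\nabla^2+W-E_W\big)e^\eta=\big[(2\varepsilon-\varepsilon^2)(g|x|^p-\beta_Lx^2)+o(|x|^p)\big]e^\eta\ge-C,
\]
because the bracket is positive outside a fixed ball. Let $t_*$ be the first $\tau$ with $|r(\tau)|=y\ell$. It\^o's formula for $M_te^{\eta(r(t))}$, stopped at $\min(t_*,L)$, gives
\[
e^{(1-\varepsilon)\Lambda S(y,\beta)}\,\mathsf E[M_{t_*};\,t_*\le L]\le C+C\int_0^L\mathsf EM_t\,dt\le CL .
\]
By the Markov property, the same bound holds with $M_L$ in place of $M_{t_*}$. Together with \eqref{tilt} and \eqref{EW}, and since $\varepsilon$ is arbitrary, this yields
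\[
\ln{\rm Prob}(\mathcal A)\le-\Lambda[\beta\Delta+S(y,\beta)+o(1)].
\]
This estimate holds also for $y=0$, and for $y'=\infty$ with $\beta=0$.

We cover the half-line by finitely many intervals $[y,y']$. The bracket exceeds $\min\Psi$ on a sufficiently short first interval, where $\beta$ can be large, and on a sufficiently distant last one. On the others, we let $\beta\to gy'^{\,p-2}$. The bracket is then at least $\Psi(y)-g\Delta(y^{p-2}-y'^{\,p-2})+o(1)$. Refining the partition, we get the upper bound $-\Lambda[\min\Psi+o(1)]$.

For the lower bound, let $y$ minimize $\Psi$ and put $\beta=gy^{p-2}$. The increasing solution of $\dot\zeta=\sqrt{2(g\zeta^p-\beta\zeta^2)}$ runs from $0$ to $y$ in a finite time $t_0$. The condition $\Psi'(y)=0$ reads $\Delta=-\partial_\beta S=\int_0^{t_0}\zeta^2dt$. Hence
\[
\int_0^{t_0}\big(\tfrac12\dot\zeta^2+g\zeta^p\big)dt=S(y,\beta)+\beta\Delta=\min\Psi .
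\]
Cut the chain at $L'=L-t_0\ell^{1-p/2}$. With the weight $e^{-\int(U-E_0)d\tau}\psi_0(r(L'))/\psi_0(0)$, its first part is an ergodic Markov process with the stationary density $\psi_0^2$. Consider the paths for which $|r(L')|\le1$ and the averages of $r$ and $(r-a_0)^2$ are within $\delta$ of $a_0$ and $s_0$. Their probability for this process stays bounded away from zero. Since $\psi_0$ is bounded, their Boltzmann weight is at least $ce^{-E_0L'}$.

The rescaled tail $[r(L'+\ell^{1-p/2}t)-r(L')]/\ell$ is a Brownian path with the variance $t/\Lambda$. By Schilder's theorem \cite{DZ}, it stays within $\delta$ of $(1+\varepsilon)\zeta(t)n$, where $n$ is a unit vector, with probability at least $\exp\{-\Lambda[\frac12(1+\varepsilon)^2\int\dot\zeta^2dt+o(1)]\}$. Its potential energy is then at most $\Lambda\{g\int[(1+\varepsilon)\zeta+\delta]^pdt+o(1)\}$. For these conformations,
\[
R_g^2\ge s_0+(1+\varepsilon)^2\Delta-O(\delta)-o(1)>s
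\]
if $\delta$ is small. Since $L-L'=o(\Lambda)$, the limits $\delta\to0$ and $\varepsilon\to0$ give the matching lower bound. Thus, for every $s>s_0$,
\begin{equation}\label{soft}
\lim_{L\to\infty}\frac{\ln{\rm Prob}(R_g^2\ge s)}{L^{(2+p)/(6-p)}}
=-\min_{y>0}\Big[\frac{g(s-s_0)}{y^{2-p}}+\sqrt{2g}\;y^{1+p/2}\int_0^1\sqrt{\zeta^p-\zeta^2}\,d\zeta\Big].
\end{equation}
The cost of swelling is proportional to $[N(s-s_0)]^{(2+p)/(6-p)}$, whereas that of compression is proportional to $N$.

\section{Comparison of the theory and exact results for the harmonic potential}
\label{s6}

Let $V=\Omega^2x^2/2$. We use the parameters of \cite{PGB}, namely $\lambda^2=\Omega^2N^2b^2/(dk_{\rm B}T)$ and the expansion factor $\alpha=R_g/R_0$, where $R_0^2=Nb^2/6$. Put $\nu=d/2$ and $X=d\alpha^2/12$. The characteristic function derived in \cite{PGB} is equivalent to
\begin{equation}\label{G}
P(R_g^2)=\frac{d\,(\cosh\lambda)^\nu}{12R_0^2}\,e^{-\lambda^2X}\mathcal G(X),\qquad\int_0^\infty e^{-uX}\mathcal G(X)\,dX=D(u)^{-\nu},
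\end{equation}
where, with $u=z^2$,
\begin{equation}\label{D}
D=\frac{\sinh z}z+\lambda^2\,\frac{z\cosh z-\sinh z}{z^3}=\frac{\sinh z}z\Big[1+2\lambda^2\sum_{n\ge1}\frac1{\pi^2n^2+u}\Big].
\end{equation}
The last form shows that all zeros in $u$ are real and negative. In this section, $N$ and $\lambda\ge0$ are arbitrary, and the constants in the error terms depend only on $d$.

For a small expansion, we write
\[
D=\frac{e^z(z+\lambda^2)}{2z^2}\,(1+\epsilon),\qquad\epsilon=-\frac{\lambda^2+e^{-2z}(z^2-\lambda^2z-\lambda^2)}{z(z+\lambda^2)} .
\]
For ${\rm Re}\,z\ge z_0\ge3$, we have $|z+\lambda^2|\ge\max(|z|,\lambda^2,|z-\lambda^2|)$, and so $|\epsilon|\le2/z_0$. Take $z_0=\nu/(2X)=3/\alpha^2$. The factor $e^{z^2X-\nu z}$ decays on the connecting arcs, so the inversion contour can be moved to $z=z_0+iy$:
\[
\mathcal G(X)=\frac{e^{-\nu^2/4X}}\pi\int dy\,e^{-Xy^2}B(z)(1+\epsilon)^{-\nu},\qquad B(z)=z\Big(\frac{2z^2}{z+\lambda^2}\Big)^\nu .
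\]
On this line, $|B'/B|\le C/z_0$ and $|B''/B|\le C/z_0^2$. In the Taylor expansion of $B(z)/B(z_0)$, the linear term integrates to zero and the remainder is at most $C(y/z_0)^2e^{C|y|/z_0}$. Hence
\begin{equation}\label{small}
P(R_g^2)=\sqrt{\frac{3d}{4\pi}}\,\frac{\alpha^{-d-3}}{R_0^2}\Big(\frac{18\cosh\lambda}{3+\alpha^2\lambda^2}\Big)^{\frac d2}
\exp\Big[-\frac{3d}{4\alpha^2}-\frac{d\alpha^2\lambda^2}{12}\Big]\,[1+O(\alpha^2)].
\end{equation}
The leading term is that of \cite{PGB}. What is added here is the error estimate, uniform in $\lambda$.

This provides an independent check of \eqref{main}. For $U=\lambda^2x^2/(2L^2)$, the operator \eqref{Ham} is an oscillator with the frequency $z/L$, where $z^2=\lambda^2+2\mu L^2$. Eqs.~\eqref{saddle} give $a=0$ and $z=3/\alpha^2$, so that $s_c=\infty$. Further, $1-2\mu\chi=\lambda^2/z^2$, $\sigma^2=dL^3/(2z^3)$ and $A=A_0=2^{d/2}$. The leading term of \eqref{main} becomes
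\[
\frac1L\sqrt{\frac{z^3}{\pi d}}\,\Big(\frac z\lambda\Big)^d\exp\Big[-\frac{d(z-\lambda)^2}{4z}\Big].
\]
This agrees with \eqref{small} to the relative order $1/N$ when $z$ and $\lambda$ are proportional to $N$. The factor $(z/\lambda)^d$ is the contribution of the centre of mass.

For a large expansion, we need the zeros of $D$. At $u=-\omega^2$,
\[
D=\frac{K\sin(\omega-\varphi)}{\omega^3},\qquad K=\sqrt{(\omega^2+\lambda^2)^2+\lambda^4\omega^2},\qquad\varphi=\arctan\frac{\lambda^2\omega}{\omega^2+\lambda^2},
\]
and $1-\varphi'(\omega)=\omega^2(\omega^2+3\lambda^2+\lambda^4)/K^2>0$. The zeros are therefore simple and solve
\begin{equation}\label{roots}
\tan\omega_n=\frac{\lambda^2\omega_n}{\omega_n^2+\lambda^2},\qquad\pi n\le\omega_n<\pi n+\frac\pi2,\qquad n\ge1 .
\end{equation}
Since $D(u)$ is an entire function of order $1/2$, Hadamard's theorem gives
\[
D(u-\omega_1^2)=\frac u{b_1}\prod_{n\ge2}\Big(1+\frac u{\omega_n^2-\omega_1^2}\Big),\qquad
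b_1=\frac1{D'(-\omega_1^2)}=\frac{2\omega_1^2K(\omega_1)}{\omega_1^2+3\lambda^2+\lambda^4}.
\]
Following Zolotarev \cite{Zol}, we separate the softest mode. Let $Y=\sum_{n\ge2}\gamma_n/(\omega_n^2-\omega_1^2)$, where the $\gamma_n$ are independent gamma variables with the shape $\nu$ and unit scale, and let $p_Y$ be its density. Then \eqref{G} is inverted exactly:
\begin{equation}\label{conv}
\mathcal G(X)=\frac{b_1^\nu\,e^{-\omega_1^2X}}{\Gamma(\nu)}\int_0^X(X-y)^{\nu-1}p_Y(y)\,dy .
\end{equation}
For all $\lambda$, we have $\pi^2(n^2-9/4)\le\omega_n^2-\omega_1^2\le\pi^2(n+1/2)^2$. Inverting the Laplace transform of $p_Y$ along ${\rm Re}\,u=-1$, we thus get $p_Y(y)\le Ce^{-y}$. We split the integral in \eqref{conv} at $y=X/2$. The upper part is exponentially small, and in the lower part $(X-y)^{\nu-1}=X^{\nu-1}[1+O(y/X)]$. Hence, \emph{at any field strength,}
\begin{equation}\label{large}
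P(R_g^2)=\frac{\alpha^{d-2}}{\Gamma(d/2)R_0^2}\Big(\frac{d\,b_1\cosh\lambda}{12}\Big)^{\frac d2}
\exp\Big[-\frac{d\alpha^2}{12}(\lambda^2+\omega_1^2)\Big]\,[1+O(\alpha^{-2})].
\end{equation}
As the field grows, $\omega_1$ increases from $\pi$ to $4.493\ldots$, the first positive root of $\tan\omega=\omega$. In a weak field, $\lambda^2+\omega_1^2=\pi^2+3\lambda^2+O(\lambda^4)$. The weak-field formula of \cite{PGB} has $\pi^2+\lambda^2$ in the exponent instead, so it cannot be used for $\alpha\lambda\gg1$.

Finally, the integral in \eqref{conv} is bounded above and away from zero on compact subsets of $X>0$, uniformly in $\lambda$. For the lower bound, note that $Y\le\sum_{n\ge2}\gamma_n/[\pi^2(n^2-9/4)]$, and that this sum is less than $X/2$ with a positive probability. The product $(1+\lambda^2)b_1$ is also bounded above and away from zero. Combining these facts with \eqref{small} and \eqref{large}, we obtain the free energy $F=-k_{\rm B}T\ln(R_0^2P)$ for \emph{all} $\alpha>0$ and $\lambda\ge0$:
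\begin{align}\label{flory}
\frac F{k_{\rm B}T}={}&\frac{3d}{4\alpha^2}+\frac{d\alpha^2}{12}(\lambda^2+\omega_1^2)+\frac d2\ln\frac{1+\alpha^2+\alpha^2\lambda^2}{\cosh\lambda}\nonumber\\
&+(d+3)\ln\alpha-\frac{3d+1}2\ln(1+\alpha^2)+O(1).
\end{align}
In particular, the term quadratic in a strong field is $d\alpha^2\lambda^2/12$, which is half of the term in the interpolation formula of \cite{PGB}.

\section{Conclusion}
\label{s7}

We have reduced the PDF of the gyration radius of a long Gaussian chain in a general confining potential to the self-consistent ground state problem \eqref{Ham}, \eqref{saddle}, with the relative error $O(1/N)$. The result covers compressed chains in all such potentials, and all radii in harmonic and superquadratic ones. In a convex potential, the PDF has the closed form \eqref{main} and the free energy has no singularity below $s_c$. In an even double well of at least quadratic growth, compression always leads to a transition.

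In soft power-law potentials, swelling has the sublinear cost \eqref{soft}. For the harmonic potential, we have found the PDF at a large expansion for any field, and the free energy within a bounded error for all values of the parameters.

We have not determined the prefactor in \eqref{soft}, nor treated $s\ge s_c$ for other potentials with a finite $s_c$. The order of the double-well transition and the effect of volume interactions also remain open.

\end{document}
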